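\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tp}{\mathcal{T}}
\newcommand{\Ran}{\mathcal{R}}

\begin{document}

\begin{center}
{\bf THE FACTORIZATION METHOD FOR ANISOTROPIC DEFECTS\\ WITHOUT A SIGN CONDITION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether the factorization method recovers defects in a known anisotropic medium when their contrast has no fixed sign. The answer depends on the dimension. In $\R^2$ the method characterizes every smooth, possibly absorbing, defect across whose boundary the determinant of the material matrix jumps, provided that the wave number is not a transmission eigenvalue. The jump may have different signs on different components, and no a priori separation of the components is needed. In $\R^3$ we construct a smooth non-absorbing background and two spherical defects of opposite contrast for which the method rejects almost every point of the defects.
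\end{abstract}

\noindent{\bf Keywords}: factorization method, anisotropic media, indefinite contrast, mixed scatterers, inverse scattering.

\section{Introduction}

A component under nondestructive testing may contain flaws of several kinds at once, for instance a void next to a dense inclusion. A reconstruction method should locate them without being told which kinds are present. The factorization method of Kirsch \cite{Ki,KG} decides whether a point belongs to a scatterer by a range test on the far field operator. Cakoni and Harris \cite[Theorem 4.9]{CH} justified it for a defect $D_0$ with material matrix $A_0$ in a known anisotropic medium with matrix $A$. They require $\Re A_0-A$ to be uniformly definite, with the same sign throughout $D_0$.

Audibert \cite{Au} and, for scalar refractive indices, Lakshtanov and Lechleiter \cite{LL} showed that a fixed sign is needed only near or on the boundary. The sign must still be the same on all components, because the underlying range identities need a middle operator that is coercive up to a compact perturbation. For scatterers of mixed type the method has been justified after modifying the data operator with known domains that separate the components \cite[Chapter 3]{KG}, \cite{Fu1}; see also the approximate method in \cite{QZ}. Monotonicity methods \cite{GH,Fu2} allow both signs, but then test whole domains instead of points. To our knowledge, the validity of the unmodified test for mixed scatterers has remained open.

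We settle this question for smooth defects in the setting of \cite{CH}. In $\R^2$ the sign condition can be replaced by
$$\det A_0\ne\det A\quad\text{on }\partial D_0$$
(Theorem \ref{main}). For non-absorbing defects the operator and the test functions are those of \cite{CH}. For absorbing defects we justify the original $(F^*F)^{1/4}$ test, although $F$ is not normal. The proof also covers planar obstacles with both sound-soft and sound-hard components. In $\R^3$ the sign condition cannot be dropped (Theorem \ref{counter}).

The planar theorem asks for more smoothness near $\partial D_0$ than \cite{CH}, and it makes no assertion about sampling points on $\partial D_0$. The counterexample has a variable background, so the case of a homogeneous background in $\R^3$ is not decided here.

The planar proof replaces coercivity by a Rellich identity and inequalities of Bernstein--Walsh type \cite{Wa}, which we derive from the Bers--Vekua similarity principle \cite{Vek}. The counterexample borrows the idea of switching between separated solutions from the constructions of Pli\'s \cite{Pl} and Meshkov \cite{Me} in unique continuation.

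Section 2 formulates the problem, and Section 3 gives a symmetric factorization of the far field operator. Section 4 proves the characterization in the plane. Section 5 contains the counterexample.

\section{Formulation of the Problem}

Let $m=2,3$ and $k>0$. The background operator is $P=\nabla\cdot A\nabla+k^2n$. Here $A$ is real, symmetric and uniformly positive, $n$ is bounded and positive, and $(A,n)=(I,1)$ outside a bounded Lipschitz domain $D$. We assume that $A$ is Lipschitz in $D$; it may jump across $\partial D$. If $m=2$, then $\partial D$ consists of finitely many $C^2$ arcs.

The defect is an open set $D_0\Subset D$ with finitely many components and connected complement. Its coefficients $A_0=A_0^\top$ and $n_0$ are bounded, $\Re A_0$ is uniformly positive, $\Im A_0\le0$ and $\Im n_0\ge0$. Let $P_0$ be the operator obtained from $P$ by using these coefficients in $D_0$.

\begin{definition}
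We call $k$ a \emph{transmission eigenvalue} if there is a nonzero pair $(u,v)\in H^1(D_0)^2$ with $P_0u=0$ and $Pv=0$ in $D_0$, and with the same trace and the same conormal derivative on $\partial D_0$.
\end{definition}

For all other $k$ the scattering problem for $P_0$ is well posed, by Rellich's lemma and the Fredholm alternative. Let $F_b$ and $F_0$ be the far field operators of $P$ and $P_0$ on $L^2(\Ss)$, where $\Ss$ is the unit circle or sphere. The inverse problem is to find $D_0$ from $F=F_0-F_b$.

Let $u_b(\cdot,d)$ be the total background field of the plane wave with direction $d$, and put
$$u_g=\int_\Ss u_b(\cdot,d)g(d)\,ds(d),\qquad \phi_z=\overline{u_b(z,\cdot)},\qquad\text{so that}\quad (g,\phi_z)=u_g(z).$$
Let $\gamma_2=e^{i\pi/4}/\sqrt{8\pi k}$ and $\gamma_3=1/4\pi$, and let $\mathcal S_b=I+2ik\overline{\gamma_m}F_b$ be the unitary scattering operator. By \cite[Lemma 3.1]{CH}, $\phi_z$ is a constant multiple of the test function $\mathcal S_b^*\mathbb G^\infty(\cdot,z)$ used there. The operator used there is
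$$\tilde F_\sharp=|\Re\tilde F|+|\Im\tilde F|,\qquad \tilde F=\gamma_m^{-1}\mathcal S_b^*F.$$
Write $|F|=(F^*F)^{1/2}$. If $A_0$ and $n_0$ are real, then $I+2ik|\gamma_m|^2\tilde F$ is unitary. Hence $\tilde F$ is normal, $|F|\le|\gamma_m|\tilde F_\sharp\le\sqrt2\,|F|$, and
\begin{equation}\label{same}
\Ran(\tilde F_\sharp^{1/2})=\Ran(|F|^{1/2})\qquad\text{for non-absorbing defects.}
\end{equation}
In all cases, $\phi_z\in\Ran(|F|^{1/2})$ if and only if there is $M$ such that
\begin{equation}\label{test}
|u_g(z)|^2\le M\,(|F|g,g)\qquad\text{for all }g\in L^2(\Ss).
\end{equation}

We use two known results on solutions of $Pu=0$. In both, $A$ must be Lipschitz if $m=3$, and the constants are uniform under uniform bounds on the coefficients and, in (R), on the Dirichlet problem.
\begin{itemize}
\item[(S)] \emph{Propagation of smallness} \cite{ARRV}. If $O$ is connected, $B\subset O$ is a ball and $O'\Subset O$, then $\|u\|_{H^1(O')}\le C\|u\|_{L^2(B)}^\theta\|u\|_{L^2(O)}^{1-\theta}$ for some $\theta\in(0,1)$.
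\item[(R)] \emph{Runge approximation} \cite[Theorem 3]{RS}, combined with interior estimates. Let $O_1\Subset O_2\Subset O$ be smooth bounded open sets with $O\setminus\overline{O_1}$ connected, and let the Dirichlet problem in $O$ be well posed. For each solution $v$ in $O_2$ and $0<\delta<1$ there is a solution $u$ in $O$ with $\|u-v\|_{H^1(O_1)}\le\delta\|v\|_{H^1(O_2)}$ and $\|u\|_{H^1(O)}\le C\delta^{-C}\|v\|_{H^1(O_2)}$. (The proof in \cite{RS} does not use connectedness of $O_1$.)
\end{itemize}
Sections 3 and 4 are under the following hypothesis.

\begin{assumption}\label{ass}
We have $m=2$, and $\partial D_0$ is $C^\infty$. The coefficients $A,n$ are $C^\infty$ near $\partial D_0$, and $A_0,n_0$ are $C^\infty$ up to $\partial D_0$ in a one-sided neighborhood. Moreover $\det A_0\ne\det A$ at every point of $\partial D_0$, and $k$ is not a transmission eigenvalue.
\end{assumption}

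\section{Factorization of the Far Field Operator}

Let $X=\{v\in H^1(D_0):Pv=0\}$ and $Hg=u_g|_{D_0}$. By unique continuation $H$ is injective. For $v\in X$ let $w(v)$ be the radiating solution of
$$P_0w=\nabla\cdot(A-A_0)\nabla v+k^2(n-n_0)v,$$
so that $Fg=w(Hg)^\infty$. Write $\partial_A=\nu\cdot A\nabla$. For a solution $w$ of $Pw=0$ outside $D_0$ and $v\in X$, put
$$\langle w,v\rangle=\int_{\partial D_0}(w\,\partial_Av-v\,\partial_Aw)\,ds .$$
If $w$ is radiating, Green's formula and the integral representation of $w^\infty$ give
\begin{equation}\label{recip}
\gamma_m\langle w,Hh\rangle=\int_\Ss w^\infty(-d)h(d)\,ds(d).
\end{equation}
If $w_f$ is the radiating solution of $Pw_f=-f$ with $f\in L^2(D_0)$, then $\langle w_f,v\rangle=\int fv$. The middle operator is the bounded bilinear form
\begin{equation}\label{T}
T(v,v')=\langle w(v),v'\rangle=\int_{D_0}(A-A_0)\nabla(v+w(v))\cdot\nabla v'+k^2(n_0-n)(v+w(v))v'\,dx.
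\end{equation}

Put $\sigma=\sqrt{\det A}$. On $\partial D_0$ let $\sigma_0$ be the square root of $\det A_0$ with positive real part, and set
$$\rho=\frac{\sigma-\sigma_0}{\sigma+\sigma_0}\ne0 .$$
Let $\Lambda$ be the operator on $\partial D_0$ with symbol $|\xi|$ in arc length.

\begin{lemma}\label{middle}
The form $T$ is symmetric and has the following properties.
\begin{enumerate}
\item[(i)] If $w(v)^\infty=0$, then $v=0$.
\item[(ii)] With $w=w(v)$ and norms on the left taken over $\partial D_0$,
$$\|\partial_Av-\sigma\Lambda v\|_{L^2}+\|\partial_Aw+\sigma\Lambda w\|_{L^2}+\|w-\rho v\|_{H^1}\le C\|v\|_{H^1(D_0)}.$$
\item[(iii)] For $z\in D_0$ there is $\psi_z\in X\cap H^2(D_0)$, smooth up to $\partial D_0$, such that $T(\psi_z,v)=v(z)$ for all $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary Wronskian vanishes for the pairs $(v,v')$, $(w(v),w(v'))$ and $(v+w(v),v'+w(v'))$. Expanding the last one proves symmetry.

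(i) By Rellich's lemma and unique continuation, $w(v)=0$ outside $D_0$. Then $(v+w(v),v)$ solves the homogeneous interior transmission problem.

(ii) The Dirichlet-to-Neumann relations for $v$, for $w$ outside $D_0$, and for $v+w$ inside $D_0$ are pseudodifferential modulo smoothing terms. Their principal symbols are $\sigma|\xi|$, $-\sigma|\xi|$ and $\sigma_0|\xi|$. The transmission conditions therefore give $\sigma_0\Lambda(v+w)=\sigma\Lambda(v-w)$ up to terms of order zero, which proves (ii).

(iii) The Robin trace $\beta=\partial_Av-iv$ is an isomorphism of $X$ onto $H^{-1/2}(\partial D_0)$. In this variable $T$ is the form of a pseudodifferential operator of order $-1$ with principal symbol $2\rho/(\sigma|\xi|)$. This operator is elliptic. It has index zero because it equals its transpose, and it is injective by (i) and \eqref{recip}. Hence it is invertible on smooth functions. The functional $v\mapsto v(z)$ is the integral of $\beta$ against a smooth function, namely the trace of the Robin Green function. So $\psi_z$ exists and has a smooth Robin trace.
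\end{proof}

\begin{theorem}\label{fact}
The operator $F$ is injective, and
$$\int_\Ss (Fg)(-d)h(d)\,ds(d)=\gamma_2\,T(Hg,Hh).$$
There are an orthonormal basis $(g_j)$ of $L^2(\Ss)$ and numbers $s_1\ge s_2\ge\dots>0$ such that
\begin{equation}\label{takagi}
|F|g_j=s_jg_j,\qquad \gamma_2\,T(Hg_j,Hh)=s_j(h,g_j),\qquad s_j\le Ce^{-cj}.
\end{equation}
\end{theorem}

\begin{proof}
The first two statements follow from Lemma \ref{middle}(i) and \eqref{recip}. By symmetry of $T$, the antilinear map $g\mapsto\overline{(Fg)(-\cdot)}$ is compact and self-adjoint on the underlying real Hilbert space, and its square is $F^*F$. It anticommutes with multiplication by $i$, so its eigenvectors with positive eigenvalues give the required basis. The singular values decay exponentially because the kernel of $F$ is analytic.
\end{proof}

\section{The Factorization Method}

We filter the incident fields by angular degree. The aim is to show that $T$ detects a field of degree $p$ by testing it against fields of degree $p+N$, with $N$ fixed. This takes the place of coercivity.

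Write $|u|_1=|u|+|\nabla u|$ and $[u]=\|\,|u|_1\|_{L^2(\partial D_0)}$. By the Robin problem above, $\{v\in X:[v]\le1\}$ is relatively compact in $H^1(D_0)$.

Let $\chi(x)=x+O(1/|x|)$ be the quasiconformal isothermal coordinate of $A$ \cite{AIM}. It turns $\nabla\cdot A\nabla$ into $\nabla\cdot\sigma\nabla$. It is a local $C^1$ diffeomorphism off $\partial D$ and is smooth near $\partial D_0$.

We claim that $\sigma\circ\chi^{-1}$ has locally bounded variation. The components of $\chi$ are H\"older continuous solutions of $\nabla\cdot\sigma^{-1}A\nabla\chi=0$. Such solutions are locally Lipschitz across a $C^2$ interface \cite{LV}. Rescaling this estimate gives $|\nabla\chi|\le Cd^{\alpha-1}$ on $\partial D$, where $d$ is the distance to the corners and $\alpha>0$. Thus $\chi(\partial D)$ has finite length. Also $\sigma=1+(\tilde\sigma-1)1_D$ with $\tilde\sigma$ Lipschitz, and $\tilde\sigma\circ\chi^{-1}$ is bounded and in $H^1_{loc}$. The claim follows.

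Let $G$ be the Green function of the exterior of $\chi(D_0)$ with pole at infinity, pulled back by $\chi$ and extended by zero to $D_0$. Then
$$G=\log|x|+\kappa+O(1/|x|)$$
for a constant $\kappa$. Fix a thin exterior collar $\{0<G\le s_0\}$ of $\partial D_0$. In it the coefficients are smooth and $G$ is comparable to the distance to $\partial D_0$. Fix $R_0>1$ with $\overline D\subset B_{R_0-1}$. For $R_1>2R_0+1$, let $P'$ be $P$ with $n$ replaced by $0$ for $|x|>R_1$.

\begin{lemma}\label{subh}
There is $C$, depending on $R_1$, with the following property. Let $\tau\in\mathbb Z$ and $\delta>0$. Let $u$ be locally $H^1$ outside $\overline{D_0}$ and $C^1$ up to $\partial D_0$, with
$$|P'u|\le\delta e^{\tau G}\,1_{\{R_0\le|x|\le R_1\}},\qquad |u|+|x|^2|\nabla u|=O(|x|^\tau)\ \text{ at infinity}.$$
Then
$$\|\,|u|_1\|_{L^2(G=s)}\le Ce^{\tau s}([u]+\delta)\quad(0<s\le s_0),\qquad |u|_1\le Ce^{\tau G}([u]+\delta)\quad(|x|\ge R_0).$$
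\end{lemma}

\begin{proof}
We may take $u$ real. Compose $\chi$ with an inversion, so that the exterior of $D_0$ becomes a bounded smooth domain $\Omega$ punctured at the image of infinity. We work in this coordinate $\zeta$ and set
$$U=\log\big(|u|+|\nabla u|+\delta e^{\tau G}\big).$$
Let $\mathcal N$ be a small fixed neighborhood of the image of $\partial D$. Cover $\overline\Omega$ by finitely many small discs $O_i$, such that each is either compactly contained in $\mathcal N$ or at positive distance from that image. We find subharmonic functions $h_i$ on $O_i\cap\Omega$, minus the puncture, such that $e_i=h_i-U$ is bounded in $L^1$ for discs of the first kind and in $L^\infty$ for the others. The bounds will not depend on $u$, $\tau$ or $\delta$.

For a disc of the second kind put $W=(\partial u,u,\delta e^{\tau\Phi})^\top$, where $\Phi$ is locally holomorphic and $\Re\Phi=G$. Then $|\bar\partial W|\le C|W|$, so $\bar\partial W=MW$ with a bounded matrix $M$, which we extend by zero. As the disc is small, a Neumann series gives a solution of $\bar\partial S=MS$ uniformly close to $I$. The vector $S^{-1}W$ is holomorphic, and we take $h_i=\log|S^{-1}W|$.

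For a disc of the first kind we use the following form of the similarity principle. \emph{If $a\in BV$ lies between positive constants and $\nabla\cdot a\nabla v=0$ in a disc, with $v$ real, then on a smaller disc $|\partial v|=e^\omega|f|$, where $f$ is holomorphic and $\|\omega\|_{L^1}\le C(a)$.} For smooth $a$ we have $|\bar\partial\partial v|\le|\nabla\log a|\,|\partial v|$, and $\omega$ is the real part of the Cauchy transform of $\bar\partial\partial v/\partial v$. In general, mollify $a$ and keep the Dirichlet data. The solutions converge in $H^1$. The Cauchy transforms of a bounded family of measures are relatively compact in $L^1$. The holomorphic factors form a normal family, because the integrals of $\log^+|f|$ are bounded. So we can pass to the limit.

On a slightly larger disc choose two non-proportional solutions $u_1,u_2$ of the background equation that lie between positive constants. This is possible because the disc is small. The quotient $v_j=u/u_j$ satisfies the last statement with $a=\sigma u_j^2$, and we call its holomorphic factor $f_j$. The same statement shows that $\log|\nabla(u_2/u_1)|$ is integrable. The identities
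$$\nabla v_1=(u_2/u_1)\nabla v_2+v_2\nabla(u_2/u_1),\qquad\nabla u=u_j\nabla v_j+v_j\nabla u_j$$
show that $\log(|u|+|\nabla u|)$ and $\max_j\log|\nabla v_j|$ differ by at most a fixed integrable function. We take $h_i=\max(\log|f_1|,\log|f_2|,\log\delta+\tau G)$.

Let $(\eta_i)$ be a partition of unity for the cover. Since $\sum\eta_i=1$,
$$\Delta\sum\eta_ih_i\ge\sum\big(2\nabla\cdot(e_i\nabla\eta_i)-e_i\Delta\eta_i\big).$$
The Newton potential of the right side is at most $C\sum|\zeta|^{-1}*|e_i|$ in modulus, so it is bounded outside $\mathcal N$. Subtracting it, we obtain a subharmonic $h$ on the punctured domain with $|h-U|\le C$ outside $\mathcal N$.

The function $h-\tau G$ is bounded above near the puncture and so extends subharmonically. Let $\mathcal P$ denote harmonic extension from $\partial\Omega$. The maximum principle and Jensen's inequality give
$$e^{2U}\le Ce^{2\tau G}\,\mathcal P[e^{2U}]\qquad\text{outside }\mathcal N.$$
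For $\varphi\ge0$, both the integral of $\mathcal P[\varphi]$ over $\{G=s\}$ and its values for $|x|\ge R_0$ are at most $C\int_{\partial\Omega}\varphi$. The lemma follows.
\end{proof}

Let $\Tp_p$ be the space of trigonometric polynomials of degree at most $p$, and put
$$\alpha_p=p!\,(2e^\kappa/k)^p .$$
Below $p$ is large, and $a\preceq b$ means $a\le Cp^Cb$. Thus $\alpha_{p+N}\preceq\alpha_p$ for fixed $N$.

\begin{theorem}\label{BW}
For $0<s\le s_0$ the following hold.
\begin{enumerate}
\item[(i)] If $g\in\Tp_p$, then $\|\,|u_g|_1\|_{L^2(G=s)}\le Ce^{ps}[u_g]$ and $\|g\|\preceq\alpha_p[u_g]$.
\item[(ii)] Let $w$ be a radiating solution of $Pw=0$ outside $D_0$ that is $C^1$ up to $\partial D_0$. If $w^\infty\perp\Tp_p$, then $\|\,|w|_1\|_{L^2(G=s)}\le Ce^{-ps}[w]$ and $\|w^\infty\|\preceq\alpha_p^{-1}[w]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M_0=\max_{|x|\le2R_0}G$. Fix $R_1$ so large that $G>M_0$ for $|x|\ge R_1-1$ and $R_1^2>2R_0^2e^{M_0}$. We use polar coordinates $(r,\theta)$. On bounded intervals of $x>0$ and for large $l$, the Bessel function $J_l(x)$ is comparable to $(x/2)^l/l!$, and the Hankel function $|H_l(x)|$ is comparable to $(l-1)!(2/x)^l$.

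(i) For $r\ge R_0$ write $u_g=u^i+u^s$, where $u^i=\sum_{|l|\le p}a_lJ_{|l|}(kr)e^{il\theta}$ and $\|g\|$ is a constant multiple of $\|(a_l)\|_{\ell^2}$. Continue each mode of $u^i$ beyond $R_1$ as a harmonic function with the same Cauchy data, and cut off $u^s$ in $R_1-1<r<R_1$. Call the result $u'$.

By Green's representation on $r=R_0$, we have $|P'u'|\le CS$ with $S=\max_{r=R_0}|u_g|_1$. So Lemma \ref{subh} applies with $\tau=p+1$ and $\delta=CSe^{-\tau M_1}$, for some $M_1>M_0$. It gives $S\le Ce^{\tau M_0}([u_g]+\delta)$. Hence $\delta\le[u_g]$ for large $p$, and the first estimate follows.

For large $|l|$ and $r\ge R_1$, the continuation of $J_{|l|}(kr)$ equals
$$\frac{kR_1}{2|l|}\Big(J_{|l|-1}(kR_1)(r/R_1)^{|l|}+J_{|l|+1}(kR_1)(R_1/r)^{|l|}\Big)\ge c\,\frac{(kr/2)^{|l|}}{|l|!}.$$
With $j=\tau-|l|\ge1$, the lemma therefore gives
$$|a_l|\le C\,|l|!\,(2/k)^{|l|}e^{\tau\kappa}r^je^{C\tau/r}[u_g].$$
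Take $r=R_1\tau/j$ and use $|l|!\,\tau^j\le e^j\tau!$. This yields $|a_l|\le C\alpha_\tau(C/j)^j[u_g]$. The finitely many remaining coefficients are at most $C^p[u_g]$, by the Cauchy data of $u'$ on $r=R_1$. Summation proves (i).

(ii) For $r\ge R_0$ write $w=\sum_{|l|>p}c_lH_{|l|}(kr)e^{il\theta}$. Let $\eta(r)$ vanish for $r\le R_0$ and equal $1$ for $r\ge2R_0$. Put $\epsilon_l=-H_{l-1}(kR_1)/J_{l-1}(kR_1)$ and
$$w'=w+\eta\sum c_l\epsilon_{|l|}J_{|l|}(kr)e^{il\theta}\qquad(r\le R_1).$$
By the recurrence and Wronskian relations, $w'$ has a $C^1$ harmonic continuation to $r\ge R_1$. Its $l$th Fourier coefficient there has modulus
$$\frac{2|c_l|\,(R_1/r)^{|l|}}{\pi kR_1J_{|l|-1}(kR_1)}\ge c\,|c_l|\,(|l|-1)!\,(2/kr)^{|l|}.$$
With $S=\max_{r=R_0}|w|$, the function $P'w'$ is supported in $R_0\le r\le2R_0$ and is bounded by $CpS(2R_0^2/R_1^2)^p$. Lemma \ref{subh} applies with $\tau=-p$ and $\delta=CpS(2R_0^2e^{M_0}/R_1^2)^p$. As before $\delta\le[w]$ for large $p$, which gives the first estimate. With $j=|l|-p\ge1$, we also get
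$$|c_l|\le C\,\frac{(k/2)^{|l|}}{(|l|-1)!}\,e^{-p\kappa}r^je^{Cp/r}[w].$$
Take $r=R_1\max(1,p/j)$ and use $(|l|-1)!\ge p!\max(p^{j-1},(j-1)!)$. Then $|c_l|\le Cp\,\alpha_p^{-1}(C/j)^j[w]$, and summation proves (ii).
\end{proof}

Write $\|\cdot\|_j$ for the norm of $H^j(D_0)$. Let $X_p=H\Tp_p$, and let $Q_p$ be the orthogonal projection of $L^2(D_0)$ onto $X_p$.

\begin{lemma}\label{approx}
\begin{enumerate}
\item[(i)] If $g\in\Tp_p$, then $\|Hg\|_2\preceq\|Hg\|_0$ and $\|g\|\preceq\alpha_p\|Hg\|_0$.
\item[(ii)] For all $g$ we have $\|Hg-Q_pHg\|_2\preceq\alpha_p^{-1}\|g\|$.
\item[(iii)] For $z\in D_0$ and every $M$ we have $\|\psi_z-Q_p\psi_z\|_2=O(p^{-M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Interior regularity and Theorem \ref{BW}(i) give, for $v=u_g$,
$$\|v\|_2\le Cp^2\|v\|_{L^2(G<1/p)}\le Cp^2(\|v\|_0+[v]).$$
The trace theorem gives $[v]\le C\|v\|_2^{7/8}\|v\|_0^{1/8}$. Together these prove the first estimate, and Theorem \ref{BW}(i) then gives the second.

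(ii), (iii) Let $v$ be $Hg$ or $\psi_z$, and let $f=\overline{v-Q_pv}$. Since $f$ is bounded, $w_f$ is $C^1$ near $\partial D_0$. Moreover $[w_f]\le C\|f\|_0$, and $w_f^\infty\perp\Tp_p$ by \eqref{recip}. We have $\|f\|_0^2=\int fv$.

For $v=Hg$, this integral is at most $C\|w_f^\infty\|\|g\|\preceq\alpha_p^{-1}\|f\|_0\|g\|$. For $v=\psi_z$, take a smooth extension $\tilde\psi$ supported in $\{G<s_0\}$. Then $P\tilde\psi$ vanishes to infinite order at $\partial D_0$, so
$$\Big|\int f\psi_z\Big|=\Big|\int w_fP\tilde\psi\Big|\le C_M\|f\|_0\int_0^{s_0}e^{-ps}s^M\,ds\le C_M'p^{-M}\|f\|_0.$$
This proves both estimates in the norm $\|\cdot\|_0$. To pass to $\|\cdot\|_2$, apply (i) to each term of $v-Q_pv=\sum_{q\ge p}(Q_{q+1}-Q_q)v$.
\end{proof}

\begin{theorem}\label{section}
There are $N$ and $C$ such that, for large $p$ and all $v\in X_p$,
$$\|v\|_0\le C\sup\{|T(v,v')|:\ v'\in X_{p+N},\ \|v'\|_0\le1\}.$$
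\end{theorem}

\begin{proof}
Normalize $[v]=1$, and call the supremum $\epsilon$. There is $f$ with $\bar f\in X_{p+N}$ and $\|f\|_0=\epsilon$ such that $\int fv'=T(v,v')$ for all $v'\in X_{p+N}$. Then $w_1=w(v)-w_f$ satisfies $w_1^\infty\perp\Tp_{p+N}$ and $[w_1]\le C(1+\epsilon)$.

Let $Z$ be a smooth complex vector field that is supported in $\{G<s_0\}$ and equals $\bar\rho A\nu$ on $\partial D_0$. For two solutions $u,w$ in the collar, Rellich's identity reads
$$\nabla\cdot\big((Z\cdot\nabla u)A\nabla w+(Z\cdot\nabla w)A\nabla u-(A\nabla u\cdot\nabla w)Z\big)=O(|u|_1|w|_1).$$
Let a dot denote the derivative in arc length. In the plane,
$$(A\nu\cdot\nu)(A\nabla u\cdot\nabla w)=\partial_Au\,\partial_Aw+\sigma^2\dot u\dot w .$$
So the boundary term in Rellich's identity is
$$I(u,w)=\int_{\partial D_0}\bar\rho\,\big(\partial_Au\,\partial_Aw-\sigma^2\dot u\dot w\big)\,ds .$$
The background is real, so $\bar v$ is also a solution. Both parts of Theorem \ref{BW} give
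$$|I(\bar v,w_1)|\le C[w_1]\int_0^{s_0}e^{ps}e^{-(p+N)s}\,ds\le C(1+\epsilon)/N.$$
On the other hand, Lemma \ref{middle}(ii) gives
$$I(\bar v,w(v))=-\int_{\partial D_0}|\rho|^2\sigma^2\big(|\Lambda v|^2+|\dot v|^2\big)\,ds+O(\|v\|_1).$$
Only $|\rho|$ appears here. Since $\rho\ne0$ and $1=[v]^2\le C(\|\dot v\|^2_{L^2(\partial D_0)}+\|v\|_1^2)$, we obtain
$$1\le C(N^{-1}+\epsilon+\|v\|_1),$$
with $C$ independent of $N$ and $p$. Fix $N\ge2C$.

If the theorem were false, there would be a sequence with $p\to\infty$ and $\epsilon\to0$. A subsequence of the $v$ would converge in $H^1(D_0)$ to a nonzero limit $v_\infty$, and $T(v_\infty,\cdot)$ would vanish on every $X_q$. Then $w(v_\infty)^\infty=0$, which contradicts Lemma \ref{middle}(i).
\end{proof}

For large $j$ let $p_j$ be the largest $p$ with $\alpha_p^2s_j\le1$. By \eqref{takagi}, $j\le Cp_j^2$.

\begin{lemma}\label{sing}
We have $\|Hg_j\|_2\le Cp_j^C\,s_j^{1/2}$.
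\end{lemma}

\begin{proof}
Let $p=p_j$ and $v=Q_pHg_j$. For $h\in\Tp_{p+N}$, \eqref{takagi} and Lemma \ref{approx} give
$$|T(v,Hh)|\le Cs_j\|h\|+C\|Hg_j-v\|_2\|Hh\|_2\preceq\alpha_p^{-1}\|Hh\|_0.$$
By Theorem \ref{section}, $\|v\|_0\preceq\alpha_p^{-1}$. Lemma \ref{approx} then yields $\|Hg_j\|_2\preceq\alpha_p^{-1}\preceq s_j^{1/2}$.
\end{proof}

We can now characterize the defect.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, for every $z\in\R^2\setminus\partial D_0$,
$$z\in D_0\quad\text{if and only if}\quad\phi_z\in\Ran\big((F^*F)^{1/4}\big).$$
If $A_0$ and $n_0$ are real, this range equals $\Ran(\tilde F_\sharp^{1/2})$.
\end{theorem}

\begin{proof}
Let $z\in D_0$. Put $p=p_j$ and $q=\lfloor p/2\rfloor$, and write $Q_q\psi_z=Hh$ with $h\in\Tp_q$. Then $\|h\|\preceq\alpha_q$, and
$$|u_{g_j}(z)|=|T(\psi_z,Hg_j)|\le Cs_j\|h\|+C\|\psi_z-Q_q\psi_z\|_2\|Hg_j\|_2 .$$
By Lemmas \ref{approx} and \ref{sing},
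$$s_j^{-1/2}|u_{g_j}(z)|\preceq\alpha_q/\alpha_p+\|\psi_z-Q_q\psi_z\|_2=O(p_j^{-M})$$
for every $M$. Since $j\le Cp_j^2$, the series $\sum|(\phi_z,g_j)|^2/s_j$ converges. Hence $\phi_z\in\Ran(|F|^{1/2})$.

Now let $z\notin\overline{D_0}$, and suppose that \eqref{test} holds. For $g\in\Tp_p$ we split
$$(|F|g,g)=\sum_js_j|(g,g_j)|^2 .$$
The terms with $p_j>p$ contribute at most $\alpha_p^{-2}\|g\|^2\preceq\|Hg\|_0^2$. There are $O(p^2)$ other terms, and by Lemma \ref{sing} each satisfies
$$s_j|(g,g_j)|^2=|\gamma_2T(Hg_j,Hg)|^2/s_j\preceq\|Hg\|_0^2.$$
Therefore $|u_g(z)|\preceq\|Hg\|_0$ on $\Tp_p$. So there are $f_p\in L^2(D_0)$ with $\|f_p\|_0\preceq1$ and $\int f_pu_g=u_g(z)$ for $g\in\Tp_p$.

Choose a small disc $B$ about $z$, and $f\in L^2(B)$ such that $\int fv=v(z)$ for all solutions $v$ in $B$. Let $w_p$ be the radiating solution of $Pw_p=f-f_p$. It is $O(p^C)$ in $H^1$ on bounded sets, and $w_p^\infty\perp\Tp_p$. Its Hankel expansion shows that it is $O(p^C2^{-p})$ on a fixed distant annulus. By (S), $w_p\to0$ in $H^1_{loc}$ outside $\overline{D_0}\cup\overline B$.

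Take a solution $v$ near $\overline B$ with $v(z)\ne0$, and a cutoff $\eta$ that equals $1$ near $\overline B$ and has support slightly larger than $\overline B$. Then $v(z)=\int\eta v\,Pw_p$, and after integration by parts this involves $w_p$ only on the support of $\nabla\eta$. So it tends to zero, a contradiction. The last statement is \eqref{same}.
\end{proof}

\begin{corollary}
Under Assumption \ref{ass}, a point $z\notin\partial D_0$ lies in $D_0$ if and only if
$$\sum_j\frac{|(\phi_z,g_j)|^2}{s_j}<\infty .$$
For a non-absorbing defect, the eigensystem of $\tilde F_\sharp$ may be used in place of $(s_j,g_j)$.
\end{corollary}

\begin{remark}
The defect enters the proof only through Lemma \ref{middle}. That lemma holds with the same proof if some components are sound-soft ($\rho=-1$) or sound-hard ($\rho=1$), provided that $P$ has no Dirichlet, respectively Neumann, null solution in them. Thus Theorem \ref{main} holds for any mixture of such obstacles and penetrable defects. In particular, the $(F^*F)^{1/4}$ method is valid for smooth planar obstacles with both sound-soft and sound-hard components in a homogeneous background.
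\end{remark}

\begin{remark}
The determinant condition cannot be weakened to $A_0\ne A$. Push $(A,n)$ forward by a diffeomorphism of $\overline{D_0}$ that fixes $\partial D_0$ pointwise. This preserves the determinant on $\partial D_0$ and gives $F=0$, although $A_0$ may differ from $A$ at every boundary point.
\end{remark}

\section{A Counterexample in Three Dimensions}

We now construct incident fields of degree $L$ whose scattered fields contain only degrees above $2L$. Two features make this possible. Defects of opposite sign allow the flux $T(u,u)$ to vanish. On a two-dimensional torus, an anisotropic layer can reverse the order of the decay rates of two modes. Unless stated otherwise, all fields in this section are real.

Fix a solid torus in the unit ball $B_1$, with a collar $(t,\vartheta)\in(-3,10)\times\mathbb T^2$. Here $t$ increases outward and $\vartheta_1$ is the meridional angle. We write $\{t<a\}$ for the solid torus bounded by the level $a$, core included. Let $D_\pm$ be two small balls centered on the core circle. We require the concentric balls $4D_\pm$ of four times the radius to have disjoint closures and to avoid the collar.

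Fix a smooth \emph{reference medium} that equals $(I,1)$ in $4D_\pm$ and outside a compact subset of $B_1$, and whose equation in the collar is
\begin{equation}\label{flat}
\partial_t^2u+\Delta_\vartheta u+k^2u=0 .
\end{equation}
The defect is $D_0=D_+\cup D_-$, with
\begin{equation}\label{defect}
A_0=(1\mp\epsilon)I,\qquad n_0=1\pm\epsilon\qquad\text{in }D_\pm .
\end{equation}
Let $j_l,y_l$ be the spherical Bessel functions and $Y_{lm}$ real spherical harmonics. We call a field \emph{standing} if it is a series in $y_l(k|x|)Y_{lm}$ near infinity. We fix $k$ so small that the Dirichlet problems in subdomains of $B_3$ are coercive for the reference medium. We require the same of the source problems for standing fields, both for that medium and for one of the balls \eqref{defect} in free space with $\epsilon\le1/2$. The number $\epsilon$ is fixed below.

The construction is inductive, so we must allow for perturbations made at earlier steps. Put $s=t$ in the \emph{inner model} and $s=7-t$ in the \emph{outer model}. Given a \emph{cut} $s_0\in[0,\frac12]$ and $\ell>0$, either model is the reference medium plus a smooth real perturbation supported in $-1<s<s_0-\ell$. The $C^1$ norm of the perturbation is at most a small fixed number. Constants named $C$ or $c$, with or without subscripts, do not depend on the perturbation, on $s_0$ and $\ell$, or on the integers $K,N$ below.

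Let $p$ be a large integer, and let $\xi$ be $p$ times a fixed nonzero vector in $\mathbb Z^2$. Put
$$e_\xi^\pm=e^{\pm\mu(s-s_0)}\cos(\xi\cdot\vartheta),\qquad\mu^2=|\xi|^2-k^2 .$$
For solutions of \eqref{flat} near the cut, $u\simeq e$ means that $\|u-e\|_{L^2(|s-s_0|<2/p)}$ tends to zero exponentially in $p$, at some rate. The same then holds for every derivative on $|s-s_0|\le1/p$. The \emph{flux} of a pair $(u,w)$ is $\int_{\mathbb T^2}(w\,\partial_tu-u\,\partial_tw)\,d\vartheta$.

\begin{lemma}\label{cont}
In either model, for large $p$ there are solutions $U_\xi^\pm\simeq e_\xi^\pm$ in $|s|<3$ with
$$\|U_\xi^\pm\|_{H^1(|s|<5/2)}\le e^{C_0\mu},\qquad\|U_\xi^\pm\|_{H^1(1<\mp s<5/2)}\le e^{-c_0\mu}.$$
\end{lemma}

\begin{proof}
We use the elliptic Carleman estimate \cite[Chapter 28]{Ho}. There is $\lambda$, depending only on the $C^1$ bounds of the coefficients, such that for $\psi=\tau(e^{\pm\lambda s}-e^{\pm\lambda s_0})$ and large $\tau$,
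$$\|e^\psi y\|_{L^2}\le C\|e^\psi Py\|_{L^2},\qquad y\in C_c^\infty(|s|<3).$$
By duality, $Pv=r$ has a solution with $\|e^{-\psi}v\|_{L^2}\le C\|e^{-\psi}r\|_{L^2}$. Take $r=-Pe_\xi^\pm$, which is supported in $s<s_0-\ell$.

For $e_\xi^+$ choose $\psi$ with $c\mu\le\psi'\le\mu/2$. For $e_\xi^-$ choose $\psi$ with $2\mu\le-\psi'\le C\mu$. In both cases $\|e^{-\psi}r\|_{L^2}\le C\mu^2e^{-\mu\ell/2}$. By interior estimates, $U_\xi^\pm=e_\xi^\pm+v$ has the stated properties.
\end{proof}

In the inner model let $\Omega=\{t<2\}$, and define $w(v)$ with a Dirichlet condition on $\partial\Omega$ in place of the radiation condition. Then \eqref{T} and the symmetry of $T$ remain valid. Let $v^*=\pm v$ on $4D_\pm$. Since $w(v)=O(\epsilon)$, we can fix $\epsilon$ so small that
\begin{equation}\label{born}
T(v^*,v)\ge c\|v\|^2_{H^1(D_0)}\qquad\text{for all real }v\in X.
\end{equation}
In particular $k$ is not a transmission eigenvalue.

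\begin{lemma}\label{inner}
There are an integer $K$ and a constant $C_1$ with the following property. For large $p$ the inner model has a solution $u$ in $\Omega$ such that $\|u\|_{H^1(\Omega)}\le e^{O(p)}$ and
$$e^{-C_1p}u\simeq e^+_{(0,Kp)},\qquad w(u)\simeq e^-_{(p,0)},\qquad T(u,u)=0 .$$
\end{lemma}

\begin{proof}
Put $Z=\{-1<t<2\}$.

\emph{Step 1: prescribing the scattered field.} Let $w_*$ be a solution in $\{-2<t<2\}$ that has $H^1$ norm $1$ and vanishes on $t=2$. We claim that for $0<\delta<1$ there is a solution $u$ in $\Omega$ with
$$\|w(u)-w_*\|_{L^2(Z)}\le\delta,\qquad\|u\|_{H^1(\Omega)}\le C\delta^{-C}.$$
Let $h\in L^2(Z)$ have norm $1$, and let $y\in H_0^1(\Omega)$ solve $Py=h$. Then $\int h\,w(u)=-T(u,y)$. Let $\eta$ be the supremum of $|T(u,y)|$ over solutions $u$ with $\|u\|_{H^1(\Omega)}\le1$.

Approximate $y^*$ on $D_0$ by (R). By \eqref{born}, $\|y\|^2_{H^1(D_0)}\le C(\delta'+\delta'^{-C}\eta)$ for all $0<\delta'<1$. Optimizing in $\delta'$ and applying (S) gives $\|y\|_{H^1(t<-5/4)}\le C\eta^\theta$ for some $\theta\in(0,1)$. Green's formula with a cutoff in $-2<t<-5/4$ then yields
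$$\Big|\int hw_*\Big|\le C\eta^\theta\le\delta+C\delta^{-C}\eta .$$
The claim follows from the Hahn--Banach theorem.

Subtract from $U^-_{(p,0)}$ the solution in $\Omega$ with the same trace on $t=2$, which is exponentially small. Applying the claim to the difference, we obtain $u_1$ with $w(u_1)\simeq e^-_{(p,0)}$ and $\|u_1\|_{H^1(\Omega)}\le e^{C_2p}$.

\emph{Step 2: fields of either sign that scatter weakly.} Let $v$ be $j_\nu(kr)Y_{\nu0}$ in polar coordinates about the center of $D_\pm$, and let it be zero near the other ball. Normalize it in $H^1(D_0)$. Then $\pm T(v,v)\ge c$ by \eqref{born}.

The standing field scattered by this ball in free space is bounded in $H^1$, and outside the ball it is a multiple of $y_\nu(kr)Y_{\nu0}$. It is therefore $O(2^{-\nu})$ outside $2D_\pm$. Cutting it off in $4D_\pm\setminus2D_\pm$ shows that $\|w(v)\|_{L^2(Z)}\le C2^{-\nu}$. The norm of $v$ on $4D_\pm$ is at most $C^\nu$. By (R), for large $\nu$ there are solutions $z_\pm$ in $\Omega$ with
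$$T(z_\pm,z_\pm)=\pm1,\qquad\|w(z_\pm)\|_{L^2(Z)}\le C2^{-\nu},\qquad\|z_\pm\|_{H^1(\Omega)}\le C^\nu.$$
Take $\nu=\lceil2(C_2+1)p\rceil$, and choose $C_1>C_2+1$ with $e^{C_2p}\|z_\pm\|_{H^1(\Omega)}\le e^{(C_1-1)p}$.

\emph{Step 3: the dominant mode.} Cut off $U^+_{(0,Kp)}$ in $-2<t<-1$ and remove the error by a Dirichlet problem in $\Omega$. This gives a solution $u_2\simeq e^+_{(0,Kp)}$ with $\|u_2\|_{H^1(D_0)}\le Ce^{-c_0Kp}$. Fix $K$ with $c_0K>C_1+1$, and put $u'=u_1+e^{C_1p}u_2$. Then $w(u')\simeq e^-_{(p,0)}$ and $|T(u',u')|\le Ce^{2C_2p}$.

Choose the sign $\pm$ opposite to that of $T(u',u')$. The quadratic equation $T(u'+\lambda z_\pm,u'+\lambda z_\pm)=0$ then has a real root with $|\lambda|\le|T(u',u')|^{1/2}$. The field $u=u'+\lambda z_\pm$ has the required properties.
\end{proof}

The outer model is a medium on all of $\R^3$ and contains no defect. Let $\mathcal V_L$ be the space of its solutions of the form $u^i+u^s$, where $u^i=\sum_{l\le L}a_{lm}j_l(k|x|)Y_{lm}$ and $u^s$ is standing.

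\begin{lemma}\label{outer}
There is an integer $N$ with the following property. For large $p$ the outer model has a solution $u\in\mathcal V_L$, with $p\le L=O(p)$, and a solution $w$ outside $\{t\le6\}$, such that
$$u\simeq e^-_{(0,Kp)},\qquad w\simeq e^+_{(p,Np)},\qquad w=\sum_{l>2L}c_{lm}y_l(k|x|)Y_{lm}\quad(|x|\ge1).$$
The flux of $(u,w)$ is zero, and both fields are $e^{O(p)}$ in $H^1(B_2\setminus B_1)$.
\end{lemma}

\begin{proof}
Cut off $U^-_{(0,Kp)}$ in $5<t<6$, where it is exponentially small, and correct it to a solution in $\{t<9\}$. By (R), it is approximated on $\{t<8\}$ within $e^{-p}$ by a solution in $B_3$ of norm at most $e^{CKp}$.

Expand this solution in the functions $j_lY_{lm}$ and $y_lY_{lm}$ on $1<|x|<3$. Its $j_l$ part has norm at most $e^{CKp}$ on $B_{5/2}$. Truncation at degree $L$ changes that part by at most $2^{-L}e^{CKp}$ on $B_1$. By well-posedness, the corresponding total field changes by at most a constant times as much. Taking $L=\lceil C_3Kp\rceil$ with $C_3$ large gives $u$.

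For $v\in\mathcal V_{2L}$ the same expansion shows that $\|v\|_{L^2(B_3)}\le C^L\|v\|_{L^2(B_2)}$. By (S),
\begin{equation}\label{crude}
\|v\|_{L^2(B_2)}\le e^{CL}\|v\|_{L^2(D_0)}\qquad(v\in\mathcal V_{2L}).
\end{equation}
Cut off $U^+_{(p,Np)}$ in $8<t<9$ so that it vanishes for $t\ge9$, and call the result $w_1$. The error $r=Pw_1$ is supported in $8\le t\le9$ and has $L^2$ norm at most $Ce^{-c_0Np}$. By \eqref{crude}, there is $r'\in L^2(D_0)$ with $\|r'\|\le e^{CL}\|r\|$ and $\int(r-r')v=0$ for all $v\in\mathcal V_{2L}$. Fix $N$ so large that $\|r\|+\|r'\|\le e^{-p}$.

Let $w_2$ be the standing solution of $Pw_2=r-r'$, and put $w=w_1-w_2$. By Green's formula, the orthogonality conditions say that $w_2$ has no modes of degree $l\le2L$ near infinity. Hence the flux of $(u,w)$ through $\partial B_1$ vanishes, and so does the flux through the cut.
\end{proof}

\begin{lemma}\label{glue}
Let $\xi/p$ and $\xi'/p$ be fixed and linearly independent. For $i=1,2$, let $u_i\simeq e^\pm_\xi$ and $w_i\simeq e^\mp_{\xi'}$ be pairs of solutions of \eqref{flat} with zero flux. For large $p$ there is a smooth real perturbation of the coefficients, supported in $|s-s_0|<1/p$, for which a pair of solutions agrees with $(u_1,w_1)$ on one side of this slab and with $(u_2,w_2)$ on the other. The perturbation tends to zero in $C^\infty$ as $p\to\infty$.
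\end{lemma}

\begin{proof}
Join the two pairs by a cutoff in $s$, obtaining $(u,w)$. Put $r_u=-Pu$ and $r_w=-Pw$. These are compactly supported in the slab and exponentially small with all derivatives. Since the fluxes agree, $wr_u-ur_w$ has mean zero. So it equals $\nabla\cdot Z$ for a field $Z$ with the same two properties. To construct $Z$, integrate the $\vartheta$-mean in $s$ and invert $\Delta_\vartheta$ on the remainder.

The explicit form of the modes gives two facts on the slab.
\begin{enumerate}
\item[(a)] The vectors $\mathbf u=(u,\nabla u)$ and $\mathbf w=(w,\nabla w)$ in $\R^4$ are linearly independent.
\item[(b)] Wherever $|u|+|w|$ is small, $\nabla u$ and $\nabla w$ are linearly independent.
\end{enumerate}
Both hold with inverse bounds that are polynomial in $p$. All pointwise linear systems below can therefore be solved smoothly, with polynomial losses and without enlarging supports.

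By (b) we can write $Z=wV_1-uW_1+\nabla u\times\alpha+\nabla w\times\beta$ with vector fields $V_1,W_1,\alpha,\beta$. We have $\nabla u\times\alpha=\operatorname{curl}(u\alpha)-u\operatorname{curl}\alpha$, and similarly for $w$. Hence $V=V_1-\operatorname{curl}\beta$ and $W=W_1+\operatorname{curl}\alpha$ satisfy
$$\nabla\cdot(wV-uW)=wr_u-ur_w .$$
Put $\mathbf V=(\nabla\cdot V-r_u,V)$ and $\mathbf W=(\nabla\cdot W-r_w,W)$. The last identity says that $\mathbf V\cdot\mathbf w=\mathbf W\cdot\mathbf u$. By (a), there is then a symmetric matrix field
$$\begin{pmatrix}b_0&b^\top\\ b&B\end{pmatrix}$$
that maps $\mathbf u$ to $\mathbf V$ and $\mathbf w$ to $\mathbf W$. With $q=\nabla\cdot b-b_0$, this gives
$$\nabla\cdot B\nabla u+qu=r_u,\qquad\nabla\cdot B\nabla w+qw=r_w.$$
Adding $B$ to the matrix coefficient and $q/k^2$ to the index proves the lemma.
\end{proof}

\begin{theorem}\label{counter}
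For every $k>0$ there are a real $C^\infty$ background $(A,n)$ in $\R^3$, with $A-I$ and $n-1$ compactly supported, and a defect \eqref{defect} with the following properties. The defect consists of two balls near which $(A,n)=(I,1)$, the wave number $k$ is not a transmission eigenvalue, and
$$\phi_z\notin\Ran(\tilde F_\sharp^{1/2})=\Ran\big((F^*F)^{1/4}\big)\qquad\text{for almost every }z\in D_0 .$$
\end{theorem}

\begin{proof}
By scaling it suffices to treat the small $k$ fixed above.

\emph{The initial medium.} Let $\Psi$ be a diffeomorphism of $\{t\le3\}$ that equals $(t,\vartheta_1+N\vartheta_2,\vartheta_2)$ in the collar and the identity on $4D_\pm$. To obtain one, rotate each meridional circle through an angle that increases by $2\pi N$ along the torus. Take this angle to be $N\vartheta_2$ in the collar, independent of the radius near the core, and zero near the balls.

Use the pullback of the reference medium by $\Psi$ on $\{t\le3\}$, and the reference medium outside $\{t<4\}$. In between use $\partial_t^2+\nabla_\vartheta\cdot a(t)\nabla_\vartheta+k^2$, where $a(t)$ is a smooth convex interpolation of the two constant matrices. Under $\Psi$, the frequencies $(0,Kp)$ and $(p,0)$ of the inner model become $(0,Kp)$ and $(p,Np)$.

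\emph{One step.} Suppose that the medium has been perturbed only as the two models allow. Between the inner cut $t=s_0$ and the outer cut $t=7-s_0$ the variables separate, and we define a middle pair as follows. Its first member is $e^{C_1p}e^+_{(0,Kp)}$ of the inner model, which solves the equation throughout this region. Its second member is $b(t)\cos(p\vartheta_1+Np\vartheta_2)$, where $b$ solves the separated equation and is a decaying exponential for $t\ge4$.

The function $b$ is positive and decreasing. So for $t\le3$ it is a sum of two exponentials, and the one that grows inward has the larger coefficient at $t=3$. We can therefore normalize $b$ so that the second member is $\simeq e^-_{(p,0)}$ at the inner cut. The middle pair has zero flux. At the outer cut its members are multiples of the modes of Lemma \ref{outer}, with factors at most $e^{O(p)}$.

Rescale the outer pair by these factors. Then use Lemma \ref{glue} at both cuts to join the inner, middle and outer pairs. In the new medium we obtain global solutions $Pu=0$ and $P_0(u+w)=0$. For $|x|\ge1$,
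$$u=\sum_{l\le L}a_{lm}j_lY_{lm}+\sum_lb_{lm}y_lY_{lm},\qquad w=\sum_{l>2L}c_{lm}y_lY_{lm}.$$
The size of the Bessel functions gives the $\ell^2$ bounds
$$\|a\|+\|b\|\le e^{O(p)}L!,\qquad\|c\|\le e^{O(p)}/(2L)! .$$
Since $y_l=ij_l-ih_l^{(1)}$, the field $u$ equals $u_g$ for a complex density $g$ with $\|g\|\le C(\|a\|+\|b\|)$. Likewise $u+w$ is the total field of the defective medium for a density $g+g'$, where $\|g'\|\le C\|c\|$ and $\|F_0(g+g')-F_bg\|\le C\|c\|$. Unitarity of the scattering operator bounds $\|F_0\|$, so $\|Fg\|\le C\|c\|$. Hence
\begin{equation}\label{small}
\|g\|\,\|Fg\|\le e^{O(p)}L!/(2L)!\le e^{-p\log p+O(p)}.
\end{equation}

On the other hand, $w\simeq e^-_{(p,0)}$ at the inner cut forces $\|u\|_{H^1(D_0)}\ge cp^{-1/2}$, while $\|u\|_{H^1(\Omega)}\le e^{O(p)}$. By (S), $\sup_{D_\pm}|u|\ge e^{-O(p)}$ on each of the two balls.

In $4D_\pm$ the field $u$ solves the Helmholtz equation, so it is analytic with bounds $e^{O(p)}$. For such functions, Vessella's theorem \cite{Ve} gives
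$$\sup_{D_\pm}|u|\le e^{O(p)}\big(\sup_E|u|\big)^\theta$$
for measurable $E\subset D_\pm$, with constants depending on a lower bound for the measure $|E|$ but not otherwise on $E$. Together with \eqref{small}, this shows that for any given $j$ and all large $p$,
\begin{equation}\label{bad}
\big|\{z\in D_0:|u_g(z)|^2\le2j\,\|g\|\,\|Fg\|\}\big|<1/j .
\end{equation}

\emph{Induction.} At step $j$ use the cut $s_0=\frac12-2^{-j}$, and choose $p$ so large that \eqref{bad} holds and the new slabs stay away from all later cuts. For fixed $g$, both $u_g|_{\overline{D_0}}$ and $Fg\ne0$ depend continuously on the coefficients. We can therefore make each new perturbation so small that three things hold: the perturbations are summable in $C^\infty$, their sum stays within the permitted $C^1$ bound, and every earlier inequality \eqref{bad} survives in the limit with $j$ in place of $2j$.

For the limit medium, \eqref{test} implies $|u_g(z)|^2\le M\|g\|\|Fg\|$ for all $g$. The set of $z\in D_0$ with this property has measure less than $1/j$ for every $j\ge M$, so it is a null set. Taking the union over integers $M$ and using \eqref{same} completes the proof.
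\end{proof}

\begin{remark}
Each of the two balls, taken alone, satisfies the hypotheses of \cite[Theorem 4.9]{CH} and is recovered exactly. The failure is caused by the presence of both signs.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{Au} L. Audibert, The generalized linear sampling and factorization methods only depends on the sign of contrast on the boundary, \emph{Inverse Probl. Imaging} 11 (2017), 1107--1119.
\bibitem{CH} F. Cakoni and I. Harris, The factorization method for a defective region in an anisotropic material, \emph{Inverse Problems} 31 (2015), 025002; arXiv:1410.3737.
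\bibitem{Fu1} T. Furuya, A modification of the factorization method for scatterers with different physical properties, arXiv:1802.05404.
\bibitem{Fu2} T. Furuya, Remarks on the factorization and monotonicity method for inverse acoustic scatterings, \emph{Inverse Problems} 37 (2021), 065006.
\bibitem{GH} R. Griesmaier and B. Harrach, Monotonicity in inverse medium scattering on unbounded domains, \emph{SIAM J. Appl. Math.} 78 (2018), 2533--2557.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{Ki} A. Kirsch, Characterization of the shape of a scattering obstacle using the spectral data of the far field operator, \emph{Inverse Problems} 14 (1998), 1489--1512.
\bibitem{KG} A. Kirsch and N. Grinberg, \emph{The Factorization Method for Inverse Problems}, Oxford University Press, 2008.
\bibitem{LL} E. Lakshtanov and A. Lechleiter, A factorization method and monotonicity bounds in inverse medium scattering for contrasts with fixed sign on the boundary, arXiv:1602.02883.
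\bibitem{LV} Y. Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, \emph{Arch. Ration. Mech. Anal.} 153 (2000), 91--151.
\bibitem{Me} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.} 72 (1992), 343--361.
\bibitem{Pl} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci.} 11 (1963), 95--100.
\bibitem{QZ} F. Qu and H. Zhang, Locating a complex inhomogeneous medium with an approximate factorization method, arXiv:1811.00905.
\bibitem{RS} A. R\"uland and M. Salo, Quantitative Runge approximation and inverse problems, arXiv:1708.06307.
\bibitem{Vek} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.
\bibitem{Ve} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999), 695--703.
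\bibitem{Wa} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, American Mathematical Society, 1935.
\end{thebibliography}

\end{document}
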